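\documentclass[12pt]{article}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\cit}[1]{[\ref{#1}]}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Exact threshold for strain induced step formation on Si and Ge (001)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the surface energy of a strained (001) film over all arrangements of straight up and down steps, allowing the formation energy of each step to respond to the strain fields of the others. The minimum is found in closed form for any number of steps and any miscut, and it does not depend on the order of the steps. Steps lower the surface energy as soon as their formation energy falls below a positive threshold, so that a negative formation energy is not required. In the continuum description, with bulk relaxation included, the flat surface is shown to be unstable below this threshold and locally stable above it, and the optimum short-period ripple is obtained explicitly. At the threshold, (001) changes from a facet to a smooth minimum of the surface energy, a form that was previously assumed in order to explain SiGe prepyramids.
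\end{abstract}

\newpage
The self-assembly of quantum dots in SiGe/Si(001) films begins with shallow mounds that show no sign of a nucleation barrier [\ref{sutter}--\ref{vailionis}], in contrast with the classical theory of faceted islands \cit{legoues}. Shenoy, Ciobanu and Freund \cit{scf} traced this behavior to the lowering of step energies by compression \cit{xie}. They fitted atomistic energies of uniform step trains to an expression that reads, per unit projected area,
\be
\gamma(\theta)=\gamma_0+\beta|\theta|+\beta_3|\theta|^3,\qquad \beta=\beta_1+\tilde\beta_1\epsilon ,
\label{old}
\ee
where $\theta$ is the slope, $\epsilon$ is the mismatch strain, $\beta$ is the formation energy of a step per unit height and $\beta_3$ measures the repulsion between steps. They concluded that growth is nucleationless if $\beta<0$, with an optimum slope $\theta^*=\sqrt{-\beta/3\beta_3}$. Tersoff {\em et al.} \cit{tsrk} explained the same experiments by assuming instead that $\gamma$ has a smooth minimum at (001). First-principles calculations later confirmed that compression stabilizes the rebonded (105) surface and gave formation energies for pyramids [\ref{shklyaev},\ref{lu}]. Whether strained (001) is a facet, a smooth minimum or a maximum of $\gamma$ has nevertheless been treated as a choice between competing theories \cit{friedman}.

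Equation \eq{old} describes steps of one sign, all of which feel the nominal strain. On a corrugated surface the strain is relieved on the crests and concentrated in the valleys, and the step energies change accordingly. This coupling is well known. It has been evaluated for prescribed shapes [\ref{shklyaev},\ref{shchukin}], and it enters the step models of Refs.~[\ref{sf},\ref{kukta}], but to our knowledge the resulting energy has not been minimized exactly over all profiles. In this letter we carry out the minimization for straight steps and find that \eq{old} is replaced by
\be
\gamma(\theta)=\gamma_0+\min_{n\ge|\theta|}\left[(\beta-\beta_c)\,n+\beta_c\frac{\theta^2}{n}+\beta_3n^3\right],
\label{new}
\ee
where $n$ is the mean absolute slope and
\be
\beta_c=\frac{b^2}{12\beta_3},\qquad b=2(1+\nu)\,|\epsilon\tilde\beta_n| .
\label{bc}
\ee
Here $\nu$ is Poisson's ratio and $\tilde\beta_n$ is the derivative of $\beta$ with respect to the in-plane strain normal to the step edge. The choice $n=|\theta|$ gives back \eq{old}. We then show that the sufficient condition $\beta<0$ is replaced by the weaker condition $\beta<\beta_c$, and that this condition cannot be weakened further within the model.

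We use the small-slope, plane-strain description of Ref.~\cit{sf} for a thick isotropic film with Young's modulus $E$ and mismatch stress $\sigma=E\epsilon/(1-\nu)$. Steps of height $a$ lie at $x_1<\dots<x_N$, with $s_i=+1$ for an up step and $s_i=-1$ for a down step. Step $i$ exerts the tangential force $\sigma as_i\delta(x-x_i)+a\tilde\beta_n\delta'(x-x_i)$, which consists of a monopole \cit{tpzl} and a dipole \cit{mp}. A unit line force displaces the surface by $-C\ln|x|$, where $C=2(1-\nu^2)/\pi E$. Two steps separated by $x_{ij}=x_i-x_j$ therefore have the interaction energy
\be
U_{ij}=C\sigma^2a^2s_is_j\ln\frac{|x_{ij}|}{r_0}-\kappa\,\frac{s_i-s_j}{x_{ij}}+\frac{g}{x_{ij}^2}
\label{pair}
\ee
per unit length, where $r_0$ is a core radius, $\kappa=-C\sigma a^2\tilde\beta_n$ and $g=Ca^2\tilde\beta_n^2$. Rebonded steps under compression have $\kappa>0$, which we assume; the opposite sign exchanges mounds and pits. We allow $g>0$ to be independent of $\kappa$, so that it can include other sources of repulsion. Summing over a uniform train gives $\beta_3=\pi^2g/6a^3$, and since $b=\pi\kappa/a^2$, the definition \eq{bc} is equivalent to $a\beta_c=\kappa^2/2g$.

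The sum $M$ of the logarithmic terms is the bulk elastic relaxation. We denote the rest of the energy, including the formation energy $a\beta N$, by $S$. For a feature of fixed shape, $S$ scales as $N$ and $M$ as $N^2$. As in Ref.~\cit{scf}, it is the surface energy $S$ that decides whether a small feature is costly, while $M$ favors steps. We first minimize $S$ and afterwards restore $M$.

Consider a surface with $N$ steps in a period $L$, and set $p=\pi/L$, $n=Na/L$ and $\theta=(a/L)\sum_is_i$. Summation over the periodic images gives
\be
S=a\beta N+gp^2\Big[\frac N6+\sum_{i<j}\csc^2px_{ij}\Big]-\kappa\sum_is_i\phi_i,\qquad
\phi_i=p\sum_{j\ne i}\cot px_{ij},
\label{S}
\ee
where the term $N/6$ comes from the images of each step itself. {\em For every sequence of signs, the minimum of $S$ over the step positions is
\be
\frac{S_{\min}}{L}=(\beta-\beta_c)\,n+\beta_c\frac{\theta^2}{n}+\beta_3n^3 ,
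\label{Smin}
\ee
and it is attained by exactly one configuration, up to translation.}

The proof uses the cancellation of three-body terms that underlies the models of Calogero and Sutherland \cit{cs}. If three angles add up to zero, the three products of their cotangents taken in pairs add up to one. Each triple of steps therefore contributes $-2p^2$ to $\sum_i\phi_i^2$, while each pair contributes $2p^2(\csc^2px_{ij}-1)$, so that
\be
\sum_i\phi_i^2=2p^2\sum_{i<j}\csc^2px_{ij}-\frac{p^2}{3}N(N^2-1).
\label{id}
\ee
We use \eq{id} to eliminate the dipole sum from \eq{S}. With $\lambda=\kappa/g$, completing the square gives
\be
S=a(\beta-\beta_c)N+\frac{gp^2N^3}{6}+\frac g2\sum_i(\phi_i-\lambda s_i)^2 .
\label{square}
\ee
Let $\bar s=\theta/n$ be the mean of the $s_i$. Because $\sum_i\phi_i=0$, the last sum equals $N\lambda^2\bar s^2+\sum_i[\phi_i-\lambda(s_i-\bar s)]^2$. Hence $S$ is at least the value in \eq{Smin}, with equality if and only if $\phi_i=\lambda(s_i-\bar s)$ for all $i$. As in Stieltjes' electrostatic problem, these equations state that the function
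\be
W=\sum_{i<j}\ln\sin p(x_j-x_i)-\lambda\sum_i(s_i-\bar s)x_i
\label{W}
\ee
is stationary in the region $x_1<\dots<x_N<x_1+L$. This function depends only on the terrace widths. It is strictly concave in them, and it tends to $-\infty$ when any width tends to zero. It thus has exactly one stationary point up to translation, which proves \eq{Smin}. Minimizing over $N$ as $L\to\infty$ gives \eq{new}.

The consequences of \eq{new} are easily read off. The bracket is convex in $n$, and its derivative at $n=|\theta|$ is $\beta-2\beta_c+3\beta_3\theta^2$. A uniform train is therefore optimal if and only if
\be
3\beta_3\theta^2\ge2\beta_c-\beta .
\label{train}
\ee
At smaller slopes $S$ is lowered by inserting pairs of opposite steps. In particular, the train with the slope $\theta^*$ of Ref.~\cit{scf} never minimizes $S$, even among surfaces of the same mean orientation. For small $\theta$ we obtain
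\be
\gamma(\theta)-\gamma_0=
\begin{cases}
\beta|\theta|+\beta_3|\theta|^3, & \beta\ge2\beta_c,\\[2pt]
2\sqrt{\beta_c(\beta-\beta_c)}\,|\theta|+O(|\theta|^3), & \beta_c<\beta<2\beta_c,\\[2pt]
-2\beta_3n_*^3+\beta_c\theta^2/n_*+O(\theta^4), & \beta<\beta_c,
\end{cases}
\label{cases}
\ee
where the optimum mean absolute slope is
\be
n_*=\sqrt{(\beta_c-\beta)/3\beta_3}\,.
\ee
The cusp at (001) closes with a square-root law as $\beta$ decreases to $\beta_c$. Below the threshold the bracket in \eq{new} is strictly convex in $n$ and $\theta$ jointly, so that $\gamma$ is strictly convex and has a smooth minimum at (001). The step physics of Ref.~\cit{scf} thus produces, near (001), the form of surface energy that was postulated in Ref.~\cit{tsrk}.

We next consider an isolated feature, for which $L\to\infty$ at fixed $N$ and $\phi_i=\sum_{j\ne i}1/x_{ij}$. Plot the height $s_1+\dots+s_k$ against $k=0,\dots,N$, and let $m_1\ge\dots\ge m_N$ be the successive slopes of the lowest concave curve lying on or above this graph. {\em For every sequence of signs,}
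\be
\inf S=a(\beta-\beta_c)N+a\beta_c\sum_im_i^2 .
\label{major}
\ee

To prove this, we determine which vectors $y$ can occur as $\phi$. Let $Y_k=y_1+\dots+y_k$. For $y=\phi$ we have $Y_k=\sum_{i\le k<j}1/x_{ij}$, which is negative for $0<k<N$ and zero for $k=N$. Conversely, for any $y$ with these properties, the function
\[
\sum_{i<j}\ln(x_j-x_i)-\sum_iy_ix_i=\sum_{i<j}\ln(x_j-x_i)+\sum_{k<N}Y_k(x_{k+1}-x_k)
\]
tends to $-\infty$ when a terrace width tends to zero or infinity, and at its maximum $\phi=y$. The closure of the set of possible $\phi$ is therefore the cone $K=\{Y_k\le0,\ Y_N=0\}$. By \eq{square}, it remains to show that the distance from the vector $s$ to $K$ is $|m|$, a fact familiar from isotonic regression. For $y$ in $K$, summation by parts gives $m\cdot y=\sum_{k<N}Y_k(m_k-m_{k+1})\le0$. The vector $y^0=s-m$ lies in $K$, and $m\cdot y^0=0$ because the concave curve bends only where it touches the graph. Thus
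\[
|s-y|^2=|m|^2-2m\cdot y+|y^0-y|^2\ge|m|^2 ,
\]
with equality at $y=y^0$, which proves \eq{major}.

For a mound with a single peak $m=s$, and \eq{major} gives $a\beta N$. The criterion $\beta<0$ is therefore exact for such mounds. For any pit in a level surface $m=0$, and every step costs only $a(\beta-\beta_c)$. The pit need not cut below the original surface, since a raised layer whose top carries shallow grooves has $\sum_im_i^2=2$, however large $N$ may be. No feature has $S<0$ when $\beta\ge\beta_c$, whereas for $\beta<\beta_c$ a single pair of steps at the distance $1/\lambda$ already has $S<0$.

The monopole energy can only add to this gain, provided that $\sum_is_i=0$ and no terrace is narrower than $2r_0$. Following Onsager \cit{onsager}, spread each charge $s_i$ over a circle of radius $r_0$ around $x_i$. The logarithmic energy of a neutral distribution is nonnegative, so that $\sum_{i\ne j}s_is_j\ln|x_{ij}|+N\ln r_0\le0$. Since $\sum_{i\ne j}s_is_j=-N$, this says that $M\le0$.

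To see that $M$ does not remove the barrier when $\beta>\beta_c$, we turn to the continuum description, in which the repulsion is local as in \eq{old}. Let $h$ be a height profile of period $L$, with slope $u=h'$, and let $q=|u|$, $s={\rm sgn}\,u$ and $n=\av q$, where brackets denote averages over a period. We allow all profiles with $\av{q^3}<\infty$. The quantity $\phi$ becomes $(\pi/a)Hq$, where $H$ is the Hilbert transform, with the convention $H\cos=\sin$. The total energy $F=S+M$ is then
\be
\frac FL=\av{\beta q+\beta_3q^3-b\,uHq}-cLD,\qquad D=\sum_{k\ge1}\frac{|u_k|^2}{k},
\label{F}
\ee
where $c=C\sigma^2/2$ and the $u_k$ are the Fourier coefficients of $u$. {\em For every $L$, if $\beta<\beta_c$ a continuous family of profiles leaves the flat surface with $F<0$ throughout. If $\beta>\beta_c$, the flat surface is a strict local minimum, and every path to a lower energy crosses a positive barrier.} Continuity refers to the norm $\rho=\av{q^3}^{1/3}$.

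By the theorem of M.~Riesz \cit{duren}, $q+iHq$ is the boundary value, at $z=e^{2\pi ix/L}$, of a function $\zeta(z)$ in the Hardy class $H^3$ of the unit disk, with $\zeta(0)=n$. The mean value property of ${\rm Re}\,\zeta^3$ gives the classical identity $\av{q^3}=n^3+3\av{q(Hq)^2}$. With $\theta_0=b/6\beta_3$, we obtain the analog of \eq{square},
\be
\frac SL=(\beta-\beta_c)n+\beta_3n^3+3\beta_3R,\qquad R=\av{q\,(Hq-\theta_0s)^2}\ge0 .
\label{cont}
\ee
A profile with $R=0$ is found for each $n>0$ by mapping the disk conformally onto the half-strip ${\rm Re}\,\zeta>0$, $|{\rm Im}\,\zeta|<\theta_0$:
\be
\sinh\frac{\pi\zeta}{2\theta_0}=\frac{1+z}{1-z}\,\sinh\frac{\pi n}{2\theta_0}.
\label{map}
\ee
On the unit circle $(1+z)/(1-z)=i\cot px$, so that $Hq=\theta_0\,{\rm sgn}\,x$ wherever $q>0$ in $|x|<L/2$. The corresponding slope is
\be
h'(x)=\frac{2\theta_0}{\pi}\,{\rm sgn}(x)\,\cosh^{-1}\!\Big[\sinh\frac{\pi n}{2\theta_0}\,\Big|\cot\frac{\pi x}{L}\Big|\Big]
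\label{shape}
\ee
where the bracket exceeds one, and zero elsewhere. This is an array of flat-topped ridges separated by sharp grooves. The family is continuous in $n$ and tends to the flat surface as $n\to0$, by dominated convergence. Since $D\ge0$, it has $F/L\le(\beta-\beta_c)n+\beta_3n^3$, which is negative for $0<n\le n_*$ when $\beta<\beta_c$. This proves the first assertion.

For the second, we apply \eq{cont} with $\beta_3$ replaced by $(1-\eta)\beta_3$, where $0<\eta<1$. This gives $S/L\ge\delta n+\eta\beta_3\rho^3$ with $\delta=\beta-\beta_c/(1-\eta)$. The H\"older and Hausdorff--Young inequalities give
\[
D\le\Big(\sum_{k\ge1}k^{-3}\Big)^{1/3}\Big(\sum_{k\ge1}|u_k|^3\Big)^{2/3}\le2\av{q^{3/2}}^{4/3}\le2n\rho ,
\]
and therefore
\be
F/L\ge(\delta-2cL\rho)\,n+\eta\beta_3\rho^3 .
\label{barrier}
\ee
If $\beta>\beta_c$ we can choose $\eta$ so that $\delta>0$. Then $F>0$ for $0<\rho\le\delta/2cL$, and any path that reaches $F<0$ must cross a barrier of at least $\eta\beta_3L(\delta/2cL)^3$.

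The surface energy alone does not select a morphology, because \eq{Smin} is the same for all orderings of the steps. Weak bulk relaxation removes this degeneracy. Let $\beta<\beta_c$ and $\gamma_*=-2\beta_3n_*^3$, and let $\zeta_*$ and $D_*$ refer to \eq{map} and \eq{shape} with $n=n_*$. {\em As $cL\to0$ with $\beta$, $\beta_3$ and $b$ fixed,
\be
\inf F/L=\gamma_*-cLD_*+o(cL),
\label{select}
\ee
and profiles that attain this value to within $o(cL)$ converge, after scaling to unit period and up to translations, to \eq{shape} with $n=n_*$.}

To see this, take a sequence of profiles for which $F/L$ is within $o(cL)$ of its infimum. By \eq{barrier} and $n\le\rho$, both $\rho$ and $D$ stay bounded. Comparison with \eq{shape} and use of \eq{cont} give
\[
\beta_3(n-n_*)^2(n+2n_*)+3\beta_3R=S/L-\gamma_*\le cL\,[D-D_*+o(1)] .
\]
It follows that $n\to n_*$, $R\to0$ and $\liminf D\ge D_*$. Along a subsequence, $u$ and $q$ converge weakly in $L^3$. Then $\zeta$ converges inside the disk to a function $\zeta_\infty$ with $\zeta_\infty(0)=n_*$ and positive real part. Also $D$ converges to its value $D_\infty$ for the limit $u_\infty$, because the terms with $k>k_0$ contribute at most $\rho^2/k_0$.

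The function $e=q|Hq-\theta_0s|$ satisfies $\av e\le\sqrt{nR}\to0$. The harmonic function $\frac12{\rm Im}\,\zeta^2$ is the Poisson integral of $qHq$, and
\[
|qHq-\theta_0u|=e,\qquad \pm qHq-\theta_0q\le e .
\]
In the limit, the first relation shows that the harmonic extension of $u_\infty$ is ${\rm Im}\,\zeta_\infty^2/2\theta_0$. The second shows that ${\rm Re}\,\zeta_\infty\,(|{\rm Im}\,\zeta_\infty|-\theta_0)\le0$. Thus $\zeta_\infty$ takes its values in the half-strip, and $\zeta_\infty=\zeta_*\circ\omega$ for an analytic map $\omega$ of the disk into itself with $\omega(0)=0$. If we write $\zeta_\infty^2=\sum_kw_kz^k$, then
\[
16\theta_0^2D_\infty=\sum_{k\ge1}\frac{|w_k|^2}{k}=\int_0^1\Big(\sum_{k\ge1}|w_k|^2r^{2k}\Big)\frac{2\,dr}{r},
\]
and the same formula gives $D_*$ in terms of $\zeta_*^2$. The sum in parentheses is the mean of $|\zeta_\infty^2-n_*^2|^2$ on the circle $|z|=r$. Littlewood's subordination theorem \cit{duren} states that composition with $\omega$ cannot increase such a mean. Hence $D_\infty\le D_*$, and so $D_\infty=D_*$. The means must then agree for all $r$. Letting $r\to0$ gives $|\omega'(0)|=1$, so that $\omega$ is a rotation by Schwarz's lemma. The limit $u_\infty$ is therefore a translate of \eq{shape}, and weak convergence of the slopes gives uniform convergence of the heights. Finally, $S/L\ge\gamma_*$ and $D\to D_*$ give \eq{select}. For $\beta<0$ and $b\to0$, the selected profile reduces to a sawtooth with the slope $\theta^*$ of Ref.~\cit{scf}.

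The solution also survives the thermal meandering of steps. We use the standard model \cit{jrs} of noncrossing steps that run across the sample and interact through \eq{S} at equal positions along their length. If $\Gamma$ is the step stiffness and $t=(k_BT)^2/2\Gamma$, the free energy per unit length is the lowest eigenvalue of ${\cal H}=-t\sum_i\partial_i^2+S$. Define $\Lambda>1$ by $g=2t\Lambda(\Lambda-1)$, and set $g_T=2t\Lambda^2$. Let $\psi=e^{\Lambda W}$, where $W$ is given by \eq{W} with $\lambda=\kappa/g_T$. This is Sutherland's wave function \cit{cs} multiplied by one-body factors, a known way of constructing solvable models \cit{beau}. We have
\[
\partial_iW=\phi_i-\lambda(s_i-\bar s),\qquad \sum_i\partial_i^2W=-2p^2\sum_{i<j}\csc^2px_{ij},
\]
and \eq{id} then shows that
\be
{\cal H}\psi=\Big[a\beta N+\frac{p^2N}{6}\big(g+g_T(N^2-1)\big)-\frac{\kappa^2}{2g_T}N(1-\bar s^2)\Big]\psi .
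\ee
Since $\psi$ is positive and vanishes when two steps touch, it is the ground state. As $L\to\infty$ we recover \eq{new} and \eq{bc}, provided that $\beta$ is the free energy of an isolated step and $\beta_3=\pi^2g_T/6a^3$ is the interaction coefficient at temperature $T$.

These results have a direct bearing on the competition between step structures on Si and Ge. If the repulsion is due entirely to the dipoles in \eq{pair}, then $\tilde\beta_n$ cancels from \eq{bc} and
\be
\beta_c=\frac{1+\nu}{\pi(1-\nu)}\,E\epsilon^2a .
\label{univ}
\ee
Additional repulsion reduces $\beta_c$ in inverse proportion to $g$. For Ge at a strain of 4.2\%, \eq{univ} gives about 0.9 meV/\AA$^2$ for the single-height rebonded [100] step (SR), and twice as much for the double-height [110] step (DB). The structure that first destabilizes the flat surface is the one with the lower value of $\beta-\beta_c$, so that the coupling favors DB steps. Table I shows its effect on the crossover strains implied by the parameters of Ref.~\cit{scf}. The change is small for Si. For Ge it widens the range in which [110] steps are preferred, and this is the step orientation reported on pure Ge mounds \cit{vailionis}.

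The derivations above are exact for the stated models, but the numbers in Table I are only estimates, and several limitations should be kept in mind. First, for discrete steps $M$ contains a part of order $C\sigma^2a^2$ per step, which is comparable to $a\beta_c$ and is absent from \eq{F}. Changing $r_0$ by a factor of $\exp(1)$ shifts $\beta$ by the amount \eq{univ}. The differences of $S$ between arrangements of $N$ steps do not depend on $r_0$, but on a real surface the threshold will be rounded on this scale. Second, the dipoles normal to the surface \cit{mp} add a term $g's_is_j/x_{ij}^2$ to \eq{pair}. The threshold then lies between its values for $g+g'$ and $g-g'$, and $g'/g$ is a few percent for a surface stress of 1 J/m$^2$ and $\tilde\beta_n\approx400$ meV/\AA$^2$. Third, we have left out the wetting interaction, the alternation of surface stress between terraces, and the short-range corrections of Ref.~\cit{kukta}. Finally, in three dimensions long grooves still make the flat surface unstable for $\beta<\beta_c$, but we have not excluded that curved steps do so earlier.

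In summary, the surface energy of a strained film can be minimized exactly over all arrangements of straight steps when the step energies respond to the local strain. Steps form spontaneously for $\beta<b^2/12\beta_3$, and the earlier condition $\beta<0$ is recovered for isolated single-peaked mounds. At the threshold the (001) facet gives way to a smooth minimum, which connects the two existing explanations of nucleationless growth. Atomistic calculations of $\tilde\beta_n$ under uniaxial strain, and of pairs of opposite steps, would locate this transition in SiGe films.

\newpage
\noindent{\large\bf References}

\begin{enumerate}
\item \label{sutter} P.~Sutter and M.~G.~Lagally, {\it Phys. Rev. Lett.} {\bf 84}, 4637 (2000).
\item \label{tromp} R.~M.~Tromp, F.~M.~Ross and M.~C.~Reuter, {\it Phys. Rev. Lett.} {\bf 84}, 4641 (2000).
\item \label{vailionis} A.~Vailionis {\em et al.}, {\it Phys. Rev. Lett.} {\bf 85}, 3672 (2000).
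\item \label{legoues} J.~Tersoff and F.~K.~LeGoues, {\it Phys. Rev. Lett.} {\bf 72}, 3570 (1994).
\item \label{scf} V.~B.~Shenoy, C.~V.~Ciobanu and L.~B.~Freund, {\it Appl. Phys. Lett.} {\bf 81}, 364 (2002); arXiv:cond-mat/0205196.
\item \label{xie} Y.~H.~Xie {\em et al.}, {\it Phys. Rev. Lett.} {\bf 73}, 3006 (1994).
\item \label{tsrk} J.~Tersoff, B.~J.~Spencer, A.~Rastelli and H.~von K\"anel, {\it Phys. Rev. Lett.} {\bf 89}, 196104 (2002).
\item \label{shklyaev} O.~E.~Shklyaev, M.~J.~Beck, M.~Asta, M.~J.~Miksis and P.~W.~Voorhees, {\it Phys. Rev. Lett.} {\bf 94}, 176102 (2005).
\item \label{lu} G.-H.~Lu and F.~Liu, {\it Phys. Rev. Lett.} {\bf 94}, 176103 (2005); G.-H.~Lu, M.~Cuma and F.~Liu, {\it Phys. Rev. B} {\bf 72}, 125415 (2005).
\item \label{friedman} L.~H.~Friedman, Surface energy effects on the self-assembly of epitaxial quantum dots, {\it Proc. SPIE} (2009).
\item \label{shchukin} V.~A.~Shchukin, N.~N.~Ledentsov, P.~S.~Kop'ev and D.~Bimberg, {\it Phys. Rev. Lett.} {\bf 75}, 2968 (1995).
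\item \label{sf} V.~B.~Shenoy and L.~B.~Freund, {\it J. Mech. Phys. Solids} {\bf 50}, 1817 (2002); arXiv:cond-mat/0203514. The surface forces are given in Eq.~(13) of the preprint. Its continuum energy also contains surface stress terms and a nonlocal dipole--dipole term, which are not included in \eq{F}. The dipole--dipole interaction is kept in full in \eq{S}.
\item \label{kukta} R.~V.~Kukta and K.~Bhattacharya, {\it J. Mech. Phys. Solids} {\bf 50}, 615 (2002).
\item \label{tpzl} J.~Tersoff, Y.~H.~Phang, Z.~Zhang and M.~G.~Lagally, {\it Phys. Rev. Lett.} {\bf 75}, 2730 (1995).
\item \label{mp} V.~I.~Marchenko and A.~Ya.~Parshin, {\it Sov. Phys. JETP} {\bf 52}, 129 (1980).
\item \label{cs} F.~Calogero, {\it J. Math. Phys.} {\bf 12}, 419 (1971); B.~Sutherland, {\it Phys. Rev. A} {\bf 4}, 2019 (1971).
\item \label{onsager} L.~Onsager, {\it J. Phys. Chem.} {\bf 43}, 189 (1939).
\item \label{duren} P.~L.~Duren, {\it Theory of $H^p$ Spaces} (Academic Press, New York, 1970), Chaps.~1 and 4.
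\item \label{jrs} C.~Jayaprakash, C.~Rottman and W.~F.~Saam, {\it Phys. Rev. B} {\bf 30}, 6549 (1984).
\item \label{beau} M.~Beau and A.~del Campo, Parent Hamiltonians of Jastrow wavefunctions, arXiv:2107.02869.
\end{enumerate}

\newpage
\begin{table}[h]
{Table I: Compressive strain (in \%) beyond which SR steps are preferred to DB steps, according to the two criteria. The entries are evaluated from \eq{univ} and the linear fits in Table I of Ref.~\cit{scf} for the Tersoff (T3) and Stillinger--Weber (S-W) potentials. We take $E=130$ GPa, $\nu=0.28$ and $a=1.36$ \AA\ for Si, and $E=103$ GPa, $\nu=0.27$ and $a=1.41$ \AA\ for Ge, with $a$ doubled for DB steps. For SR steps this gives $\beta_c=624\epsilon^2$ meV/\AA$^2$ in Si and $502\epsilon^2$ meV/\AA$^2$ in Ge.}
\begin{center}
\begin{tabular}{|l||c c||c c|}
\hline\hline
 & \multicolumn{2}{c||}{Si} & \multicolumn{2}{c|}{Ge}\\
 & T3 & S-W & T3 & S-W\\
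\hline\hline
Lower $\beta$ & 1.53 & 2.59 & 3.61 & 5.41\\
Lower $\beta-\beta_c$ & 1.57 & 2.75 & 3.88 & 6.08\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
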